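# Half metals from complete localization of one spin species in Anderson insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartree-Fock simulations of the Anderson-Hubbard model suggest that an Anderson insulator can be a half metal away from the Fermi energy, with one spin extended and the other localized. We establish a stronger form of this effect on the infinite cubic lattice, at zero temperature and with spin-independent box disorder. Consider the fully polarized state with a localized Fermi energy. We prove that a large but finite repulsion localizes spin ↓ electrons at *all* energies, spectrally and dynamically, however weak the disorder is. Spin ↑ electrons keep the noninteracting Hamiltonian, so a recent delocalization theorem gives them absolutely continuous spectrum. At low filling this spectrum lies inside the dense point spectrum of spin ↓. For any Zeeman field, however small, the state is the unique collinear Hartree-Fock ground state at large repulsion. Near half filling, complete spin-selective localization occurs in a self-consistent solution at zero field.

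## I. INTRODUCTION

Whether repulsion can make Anderson localization depend on spin, when the disorder does not, is a basic question about disordered magnets. Park, Lee and Kim [1] addressed it by solving the Hartree-Fock equations of the half-filled Anderson-Hubbard model on up to $20^3$ sites. In a ferromagnetic solution that is insulating at the Fermi energy, they found different high-energy mobility edges for the two spins, and hence a half-metallic window between them. Their evidence is numerical, at one disorder strength near the noninteracting critical value. Spin-selective localization has also been found numerically with spin-dependent disorder [2] and in quasiperiodic rings [3].

Rigorous localization results in Hartree-Fock theory cover a different regime. Ducatez [4] assumes a spectral gap, while Matos and Schenker [5] work at positive temperature. Both show that localization already present survives a *weak* interaction. A half metal of the above kind requires the interaction to change the nature of the states, and to do so for one spin only.

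Here we prove that this happens. First, we show that the Hartree potential of a polarized Anderson insulator localizes the entire spectrum of the opposite spin, at any nonzero disorder (Theorem 1). Thus spin ↓ has no mobility edge at all, whereas in Ref. [1] its edge is displaced. Second, we show that the polarized state is a ground state and that the spectra of the two spins overlap. With the delocalization theorem of Ref. [6], this gives a half metal at intermediate energies in an infinite three-dimensional Anderson insulator (Theorem 2).

That one frozen species can act as disorder for another is a familiar idea [7]. The difficulty here is that this disorder is a nonlocal, discontinuous function of the same random variables that enter the bare potential.

## II. MODEL HAMILTONIAN AND POLARIZED HARTREE-FOCK STATE

Let $A$ be the adjacency operator of $\mathbb Z^d$, and set
$$h=-A+\epsilon ,\qquad D=2d+W ,$$
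where the $\epsilon_x$ are independent and uniform on $[-W,W]$. Almost surely (a.s.) the spectrum is $\sigma(h)=[-D,D]$. We fix $\mu\in(-D,D)$ and consider
$$H=\sum_{xy\sigma}(h-\mu)_{xy}c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x \hat n_{x\uparrow}\hat n_{x\downarrow}+b\sum_x\hat n_{x\downarrow},$$
with Zeeman splitting $b\ge0$. The short-ranged model of Ref. [1] is the case $d=3$, $b=0$.

A subscript $X$ denotes restriction to $X\subset\mathbb Z^d$, and $G_X(x,y;z)$ is the kernel of $(h_X-z)^{-1}$. We use the maximum norm $|x|$. The cube of radius $L$ about $u$ is $B_L(u)$, and $\partial X$ is the set of bonds $(v,v')$ with $v\in X$, $v'\notin X$. Constants $C,c>0$ depend only on $d,W,\mu$ unless indicated.

On a finite set $\Lambda$, the collinear Hartree-Fock energy of density matrices $0\le\gamma_\sigma\le1$, with diagonals $n_\sigma$, is
$$\mathcal E=\operatorname{tr}(h_\Lambda-\mu)(\gamma_\uparrow+\gamma_\downarrow)+b\operatorname{tr}\gamma_\downarrow+U\sum_xn_\uparrow(x)n_\downarrow(x).\tag{1}$$
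The self-consistent equations are
$$H_\uparrow=h+Un_\downarrow,\qquad H_\downarrow=h+b+Un_\uparrow,\qquad \gamma_\sigma=\mathbf 1(H_\sigma<\mu).\tag{2}$$

The *polarized state* is $\gamma_\uparrow=P=\mathbf 1(h<\mu)$, $\gamma_\downarrow=0$. Put $n(x)=P(x,x)$, and define $P_\Lambda$ and $n_\Lambda$ likewise from $h_\Lambda$. In this state
$$H_\uparrow=h,\qquad H_\downarrow=k+b,\qquad k=h+Un .$$
It solves Eq. (2) precisely when $k+b\ge\mu$.

We call the Fermi energy *localized* if, for some $s\in(0,1)$ and all $x,y$,
$$\sup_{\eta\ne0}\mathbb E|G(x,y;\mu+i\eta)|^s\le Ce^{-c|x-y|}.\tag{3}$$

We use three results on the noninteracting model.

* **(a)** For $0<s<1$, $\mathbb E|G_X(x,y;z)|^s\le C_s$ uniformly in $X,x,y,z$. Real $z$ is allowed when $X$ is finite [8,9].
* **(b)** For every $W>0$ there is $\delta_W>0$ such that Eq. (3) holds for $D-\delta_W<|\mu|<D$. At these energies $h$ a.s. has pure point spectrum with exponentially decaying eigenfunctions [9,10].
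* **(c)** For $d\ge3$ there are $W_d>0$ and a nonempty open interval $I_d\subset(-2d,-2d+\frac1{100})$ with the following property. For each $0<W<W_d$, a.s. $I_d\subset\sigma(h)$ and the spectrum in $I_d$ is purely absolutely continuous [6, Theorem 1.1].

Result (c) comes from a recent preprint and is used only in Sec. III C.

## III. EMERGENCE OF HALF METALS IN POLARIZED ANDERSON INSULATORS

### A. Magnetization and spin-resolved spectra

We first determine when the polarized state is stable.

**Proposition 1.** *The following hold for every disorder configuration.*

*(i) Let $b>0$ and $\beta=\min(b/5,1)$. There is $U_1(d,W,\mu,b)$ such that for $U\ge U_1$ one has $k+b>\mu$ and, in every finite $\Lambda$,*
$$\mathcal E(\gamma_\uparrow,\gamma_\downarrow)\ge\mathcal E(P_\Lambda,0)+\beta\operatorname{tr}\gamma_\downarrow .$$

*(ii) If $\mu>W-2d$, then $k>\mu$ for all large $U$. The polarized state then solves Eq. (2) at $b=0$.*

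The proof is in Appendix A. Since $\mu\notin\sigma(h_\Lambda)$ a.s., part (i) makes $(P_\Lambda,0)$ the unique minimizer. For the clean dilute model, saturation in this variational class was proved by Bach, Lieb and Travaglia [11].

A large $U$ might be expected to push the spin ↓ band away from the spin ↑ band. At low filling it does not. Let $N_0$ be the integrated density of states of $-A$.

**Proposition 2.** *Almost surely, for every $a\in[-W,W]$,*
$$\sigma(k)\supset a+UN_0(\mu-a)+[-2d,2d].\tag{4}$$
*In particular, if $\mu<W-2d$, then $\sigma(k)\supset[\mu,D]$ for every $U$.*

*Proof.* Fix $\delta>0$. Since $N_0$ is continuous, there are polynomials with $q_-\le\mathbf 1_{E<\mu}\le q_+$ on $[-D,D]$ such that $q_\pm(-A+a)(0,0)$ are within $\delta$ of $N_0(\mu-a)$.

Almost surely there are arbitrarily large cubes on which $\epsilon$ is arbitrarily close to $a$. This holds for all rational $a$ at once, hence for all $a$. Inside such a cube, outside a boundary layer of fixed width, $|n(x)-N_0(\mu-a)|\le2\delta$. Truncated plane waves in these cubes are approximate eigenvectors of $k$, and $\delta\to0$ gives Eq. (4).

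For the last claim, let $a$ run over $[\mu+2d,W]$, where $N_0(\mu-a)=0$. ∎

The operator $k$ is ergodic, so every open interval in its spectrum contains a positive number of states per site.

Equation (4) also shows why a field is needed at low filling. For $d\ge3$, the choice $a=\mu+2d-\delta$ gives spectrum at $\mu-\delta+O(U\delta^{d/2})$, which lies below $\mu$ for small $\delta$. Rare flat regions therefore prevent exact saturation of an infinite sample at $b=0$.

### B. Localization of spin ↓ electrons at all energies

**Theorem 1.** *Let $d\ge1$ and $W>0$, and let $\mu\in(-D,D)$ satisfy Eq. (3). There is $U_0<\infty$ such that for every $U\ge U_0$:*

*(i) almost surely $k$ has pure point spectrum on all of $\mathbb R$, with exponentially decaying eigenfunctions;*

*(ii) for every $r>0$,*
$$\mathbb E\sup_{t\in\mathbb R}|e^{-itk}(x,y)|\le C_{r,U}(1+|x-y|)^{-r}.$$

The same statements hold for $H_\downarrow=k+b$, so the field plays no part in the localization.

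Standard strong-disorder theorems do not apply. The potential $\epsilon+Un$ is correlated at all distances and is not monotone in $\epsilon$. We replace independence and monotonicity by three lemmas. The first says that $n$ is almost local.

**Lemma 1.** *Under Eq. (3), for every finite $\Lambda\ni x$,*
$$\mathbb E|n(x)-n_\Lambda(x)|\le Ce^{-c\operatorname{dist}(x,\Lambda^c)}.$$

The second says that $n(x)$ does not concentrate near any value. Hence $Un$ acts as strong disorder even when $W$ is small.

**Lemma 2.** *Under Eq. (3), for $0<\delta<1$,*
$$\sup_{a\in\mathbb R}\mathbb P\big(|n(x)-a|<\delta\big)\le Ce^{-c\sqrt{\ln(1/\delta)}}.$$

Both are proved in Appendix B. The third lemma is a Wegner estimate that is uniform in $U$.

**Lemma 3.** *Let $B\subset\Lambda$ be finite and $\tilde k=(h_\Lambda+Un_\Lambda)_B$. For all real $U,E$ and all $\eta>0$,*
$$\mathbb P\big(\operatorname{dist}(E,\sigma(\tilde k))\le\eta\big)\le2|\Lambda|^3\eta/W .$$

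*Proof.* We shift all site energies together, as Chulaevsky did for multiparticle models [12]. Put $N=|\Lambda|$. Along a line $\epsilon+\theta(1,\dots,1)$, the eigenvectors of $h_\Lambda$ do not change. Only the number of occupied levels changes, so the function $n_\Lambda$ takes at most $N+1$ values.

While $n_\Lambda$ is constant, each eigenvalue of $\tilde k$ moves with unit speed. The event therefore occupies a set of $\theta$ of measure at most $2\eta N(N+1)$.

The cube $[-W,W]^\Lambda$ is covered by such lines through its $N$ faces $\{\epsilon_x=-W\}$. Each face has area $(2W)^{N-1}$, and each parametrization has unit Jacobian. The probability is thus at most $N^2(N+1)\eta/W$. ∎

Two length scales now compete. By Lemma 1, $Un$ becomes effectively local only beyond distances of order $\ln U$. By Lemma 2, a cube of side $(\ln U)^2$ is still very unlikely to contain a site resonant with a given energy. A multiscale analysis can therefore start at that length. Appendix C carries it out and proves Theorem 1.

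### C. Half metals above a localized Fermi energy

**Theorem 2.** *Let $d\ge3$, $0<W<W_d$, and*
$$-D<\mu<-D+\min(\delta_W,W),\qquad 0<b<-2d-\mu .$$
*For every $U\ge\max(U_0,U_1)$, the following hold almost surely.*

*(i) The polarized state is the unique minimizer of Eq. (1) in every finite volume, and it solves Eq. (2) on $\mathbb Z^d$.*

*(ii) The system is a gapless Anderson insulator: $\mu$ is interior to $\sigma(H_\uparrow)$, and all states near $\mu$ are exponentially localized.*

*(iii) The interval $I_d$ lies above $\mu$ and belongs to the spectra of both spins. On $I_d$, spin ↑ has purely absolutely continuous spectrum, while spin ↓ has dense pure point spectrum.*

*(iv) Spin ↓ is exponentially localized at every other energy as well.*

*Proof.* Part (i) is Proposition 1(i), and part (iv) is Theorem 1. Part (ii) follows from (b) and Theorem 1. Since $\mu<-2d<W-2d$, Proposition 2 gives
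$$\sigma(H_\downarrow)\supset[\mu+b,D+b]\supset I_d .$$
Together with (c) and Theorem 1, this proves (iii). ∎

The localization of spin ↓ is caused by the interaction. At $U=0$, its spectrum on $I_d+b$ is purely absolutely continuous.

Near half filling no field is required.

**Corollary.** *Let $d\ge3$, $0<W<W_d$ and $b=0$. Let $\mu<D$ be sufficiently close to $D$, and then take $U$ sufficiently large. The polarized state solves Eq. (2) and has a localized Fermi energy. Almost surely, spin ↑ has purely absolutely continuous spectrum on $I_d$, and spin ↓ is localized at all energies.*

*Proof.* Combine (b), (c), Proposition 1(ii) and Theorem 1. ∎

The filling $\mathbb E\,n(0)$ tends to one electron per site as $\mu\uparrow D$. In this regime the spin ↓ spectrum lies above $\mu$ and does not meet $I_d$.

## IV. CONCLUSION

We have shown that strong Hubbard repulsion in a polarized Anderson insulator removes every extended Hartree-Fock state of one spin and leaves the other spin unchanged. The half metal seen numerically in Ref. [1] therefore has a counterpart on the infinite cubic lattice, in a stronger form and at arbitrarily weak disorder. Any mobility edge of spin ↑ is exactly that of the noninteracting model, while spin ↓ has none.

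Theorem 1 and both propositions hold for every $W>0$, including the value $W=7$ of Ref. [1]. Weak disorder enters only through (c). Any future proof of extended states of $h$ above $\mu+b$ immediately enlarges the half-metallic window.

Several limits should be stated. We do not treat exact half filling, where a partially polarized solution gives both spins a correlated potential. We therefore do not verify the particular phase boundaries or multifractal spectra of Ref. [1]. The thresholds $U_0$ and $U_1$ are finite but have not been estimated, and $U_0$ is very large at weak disorder. Finally, our statements concern collinear Hartree-Fock theory and do not include inelastic decay of quasiparticles.

## APPENDIX A: STABILITY OF THE POLARIZED STATE

**A local inequality.** For $0<\beta\le1$ there is $\lambda=\lambda(d,W,\mu,\beta)$ with the following property. Let $g=-A_X+V$ on any $X\subset\mathbb Z^d$, with $|V|\le W+1$, and let $n_g$ be the diagonal of $\mathbf 1(g<\mu)$. Then
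$$g-\mu+\lambda n_g\ge-\beta.\tag{A1}$$

To prove this, put $T=(\mu-g)_+$. Then $g-\mu\ge-T$ and $T(x,x)\le(2D+1)n_g(x)$. Tile the lattice by cubes of side $\ell$, keep the diagonal blocks of $T$, and average over translates of the tiling. Call the result $\overline T$. A positive matrix of size at most $\ell^d$ is bounded by $\ell^d$ times its diagonal, so
$$\overline T\le\ell^d(2D+1)n_g .$$

Choose a polynomial $q$ within $\beta/4$ of $(\mu-E)_+$ on $[-D-1,D+1]$. The averaging is a norm contraction that multiplies the $(x,y)$ entry by $\prod_i(1-|x_i-y_i|/\ell)_+$. Since $q(g)$ has finite range,
$$\|T-\overline T\|\le\beta/2+C_q/\ell\le\beta$$
for large $\ell$. This gives Eq. (A1) with $\lambda=\ell^d(2D+1)$.

**Proof of Proposition 1(i).** For $U\ge\lambda$, Eq. (A1) gives $k+b\ge\mu+b-\beta>\mu$.

For the energy bound, write $\rho=n_\downarrow$ and $N=\operatorname{tr}\gamma_\downarrow$, and define
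$$\Phi(g)=\min_{0\le\gamma\le1}\operatorname{tr}(g-\mu)\gamma .$$
Choose an integer $J$ with $8d/\sqrt J\le\beta$, and put $\delta_i=\beta\lambda^{-1}J^{-i}$. One of the shells $\{\delta_{i+1}<\rho\le\delta_i\}$, $0\le i<J$, carries $\rho$-mass at most $N/J$. For this $i$, set $S=\{\rho>\delta_i\}$ and $X=\Lambda\setminus S$.

First cut the spin ↓ bonds between $S$ and $X$. For such a bond, with $x\in S$ and $y\in X$, either $y$ lies in the shell or $\rho(y)\le\rho(x)/J$. Each class contributes at most $2dN/\sqrt J$ to $\sum\sqrt{\rho(x)\rho(y)}$, the first by Cauchy-Schwarz. Since $|\gamma_\downarrow(x,y)|\le\sqrt{\rho(x)\rho(y)}$, the cut terms sum to at least $-\beta N$.

Next discard the spin ↑ terms and the interaction terms that involve a site of $S$. Because $|\gamma_\uparrow(x,y)|\le\sqrt{n_\uparrow(x)}$, their sum is at least
$$\sum_{x\in S}\Big[U\rho(x)n_\uparrow(x)-3D\sqrt{n_\uparrow(x)}\Big]\ge-\sum_{x\in S}\frac{9D^2}{4U\rho(x)}\ge-\frac{9D^2N}{4U\delta_J^2}\ge-\beta N$$
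for large $U$. With $\gamma'=(\gamma_\downarrow)_X$, we obtain
$$\mathcal E\ge\Phi(h_S)+\Phi(h_X+\lambda\rho)+\operatorname{tr}(h_X-\mu)\gamma'+(b-2\beta)N .$$

On $X$ we have $0\le\lambda\rho\le\beta$. Put $g_\theta=h_X+\theta\lambda\rho$. The concave function $\Phi(g_\theta)$ has derivative $\lambda\sum_X\rho\,n_{g_\theta}$ for almost every $\theta$. Hence, by Eq. (A1),
$$\Phi(g_1)-\Phi(g_0)+\operatorname{tr}(h_X-\mu)\gamma'=\int_0^1\operatorname{tr}(h_X-\mu+\lambda n_{g_\theta})\gamma'\,d\theta\ge-2\beta N .$$
Finally, $\Phi(h_S)+\Phi(h_X)\ge\Phi(h_\Lambda)=\mathcal E(P_\Lambda,0)$ by the variational principle, and $b-4\beta\ge\beta$. ∎

**Proof of Proposition 1(ii).** The matrix $A+W-\epsilon$ dominates $A$ entrywise. Thus, for $\tau>0$,
$$e^{-\tau W}e^{\tau A}(0,0)\le e^{-\tau h}(x,x)\le e^{\tau D}n(x)+e^{-\tau\mu}.$$
The left side is $e^{(2d-W)\tau-o(\tau)}$. If $\mu>W-2d$, it exceeds $e^{-\tau\mu}$ for some fixed $\tau$. Hence $n\ge c$ everywhere, and $k\ge cU-D$. ∎

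## APPENDIX B: STATISTICS OF THE HARTREE POTENTIAL

We use spectral averaging [13]. If $\nu_y$ is the spectral measure at a site $y$ and the other site energies are fixed, then
$$\int_{\mathbb R}d\epsilon_y\,\nu_y(dE)=dE .$$
In particular, a fixed energy is a.s. not an eigenvalue of a given restriction of $h$.

**Proof of Lemma 1.** As in Ref. [14], we write the Fermi projection as a resolvent integral:
$$n(x)-n_\Lambda(x)=-\frac1{2\pi}\int_{\mathbb R}\operatorname{Re}\Delta(\eta)\,d\eta .$$
Here, at energy $\mu+i\eta$,
$$\Delta=G(x,x)-G_\Lambda(x,x)=\sum_{(v,v')\in\partial\Lambda}G_\Lambda(x,v)G(v',x).$$
All resolvent entries are bounded by $1/|\eta|$, which gives the two estimates
$$|\Delta|\le(2/|\eta|)^{1-s/2}\sum_{\partial\Lambda}|G_\Lambda(x,v)G(v',x)|^{s/2},\qquad |\Delta|\le|\eta|^{s-2}\sum_{\partial\Lambda}|G(v',x)|^s .$$
Use the first for $|\eta|\le1$ and the second for $|\eta|>1$. The prefactors are integrable on these ranges. By Cauchy-Schwarz, (a) and Eq. (3), both sums have expectation at most $C\sum_{v'\notin\Lambda}e^{-c|x-v'|}$. ∎

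**Proof of Lemma 2.** Take $x=0$ and an integer $R\ge1$. Let $\Lambda$ be any sufficiently large cube about $0$. All constants are independent of $\Lambda$.

*Step 1: a nearby site has appreciable density.* Since $\mu>-D$, there is a polynomial $q\le\mathbf 1_{E<\mu}$ on $[-D,D]$ with $q(-A-W)(0,0)=2\kappa>0$. Let $\ell$ be its degree.

The event $q(h)(y,y)>\kappa$ has positive probability and depends only on $B_\ell(y)$. Such events are independent for sites spaced $2\ell+1$ apart. Hence, except with probability $Ce^{-cR}$, some $y\in\{e_1,2e_1,\dots,Re_1\}$ has $n_\Lambda(y)>\kappa$.

*Step 2: transmission from $y$ to $0$ is rarely very small.* Fix $y\in\{e_1,\dots,Re_1\}$, $|E|\le D$ and $0<\delta<1$. Define
$$\varrho(E)=\frac{G_\Lambda(0,y;E)}{G_\Lambda(y,y;E)}=\sum_{v\sim y}G_{\Lambda\setminus y}(0,v;E).$$
This does not depend on $\epsilon_y$.

Let $\Gamma$ be the segment from $0$ to $y$, and delete from $\Lambda$ its at most $2d(R+1)$ outer neighbors. The remaining Green function from $0$ to $y$ has modulus
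$$|\det(h_\Gamma-E)|^{-1}\ge(2D)^{-R-1}.$$

Now restore the deleted sites one at a time. When $z$ is restored to give the set $X$, the Schur formula reads
$$G_X(0,y)=G_{X\setminus z}(0,y)+\frac{f}{\epsilon_z-w},\qquad w=E+\sum_{v,v'\sim z}G_{X\setminus z}(v,v'),$$
with $f$ and $w$ independent of $\epsilon_z$. If $G_{X\setminus z}(0,y)\ne0$, the right side equals
$$G_{X\setminus z}(0,y)\,\frac{\epsilon_z-w'}{\epsilon_z-w},$$
with $w'$ also independent of $\epsilon_z$. We have $\mathbb P(|\epsilon_z-w'|<\delta)\le\delta/W$. By (a), $\mathbb P(|\epsilon_z-w|>1/\delta)\le C\sqrt\delta$. Thus $|G_X(0,y)|\ge\delta^2|G_{X\setminus z}(0,y)|$ except with probability $C\sqrt\delta$.

By (a) again, $|G_\Lambda(y,y)|\le1/\delta$ except with probability $C\sqrt\delta$. Taking $\delta=e^{-R}$ gives
$$\mathbb P(|\varrho(E)|<\zeta)\le CRe^{-R/2},\qquad \zeta=e^{-R[4d(R+1)+1]}(2D)^{-R-1}.\tag{B1}$$

*Step 3: tails of the density.* An eigenvector of $h_\Lambda$ with eigenvalue $E\notin\sigma(h_{\Lambda\setminus y})$ satisfies $\varphi(0)=\varrho(E)\varphi(y)$. By spectral averaging, the excluded energies a.s. have zero $\nu_y$-measure. Therefore
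$$n_\Lambda(0)\ge\zeta^2\big[n_\Lambda(y)-\nu_y\{|\varrho|<\zeta\}\big].$$
Spectral averaging and Eq. (B1) also give
$$\mathbb E\,\nu_y\{|\varrho|<\zeta\}\le\frac1{2W}\int_{-D}^D\mathbb P(|\varrho(E)|<\zeta)\,dE\le CRe^{-R/2}.$$
So, except with probability $CR^2e^{-R/2}$, this mass is below $\kappa/2$ for all $R$ choices of $y$. With Step 1, we get $n_\Lambda(0)\ge\kappa\zeta^2/2\ge e^{-CR^2}$ except with probability $Ce^{-cR}$.

The same argument applies to $1-n_\Lambda(0)$, using energies above $\mu$ and the constant potential $+W$. Hence, for $0<\tau\le\frac12$ and all sufficiently large $\Lambda$,
$$\mathbb P\big(n_\Lambda(0)\notin[\tau,1-\tau]\big)\le Ce^{-c\sqrt{\ln(1/\tau)}}.\tag{B2}$$

*Step 4: intermediate values.* Fix all site energies except $\epsilon_0$. Almost surely $\det(h_\Lambda-\mu)$ vanishes for at most one value of $\epsilon_0$. Elsewhere $n_\Lambda(0)$ is the derivative of the concave function $\epsilon_0\mapsto\Phi(h_\Lambda)$, so its possible jump is downward. Away from the jump, perturbation theory gives
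$$\frac{\partial n_\Lambda(0)}{\partial\epsilon_0}=-2\sum_{E_i<\mu<E_j}\frac{\varphi_i(0)^2\varphi_j(0)^2}{E_j-E_i}\le-\frac{n_\Lambda(0)[1-n_\Lambda(0)]}{D}.$$

While $n_\Lambda(0)\in[\tau,1-\tau]$, it thus decreases at rate at least $\tau/(2D)$. The probability that it lies both in this interval and within $\tau^2$ of $a$ is at most $2D\tau/W$.

Add Eq. (B2) and let $\Lambda\uparrow\mathbb Z^d$ using Lemma 1. This proves the lemma with $\delta=\tau^2\le\frac14$. Larger $\delta$ are covered by increasing $C$. ∎

## APPENDIX C: MULTISCALE ANALYSIS AND PROOF OF THEOREM 1

The induction follows Refs. [15,16], with finite-volume approximants of the mean field in the spirit of Ref. [4]. The passage from one energy to all energies adapts Ref. [17]. We give the details because the potential is not independent.

For $B=B_L(u)$, define
$$F_B(E)=\sum_{(v,v')\in\partial B}|(k_B-E)^{-1}(u,v)|,$$
with $F_B=\infty$ on $\sigma(k_B)$. If $(k-E)\psi=0$ on $B$ and $F_B(E)<\infty$, then
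$$|\psi(u)|\le F_B(E)\max_{|x-u|=L+1}|\psi(x)|.\tag{C1}$$
Define $\tilde k_B$ and $\tilde F_B$ by replacing $n$ with $n_{B_{2L}(u)}$. These are independent for two cubes of radius $L$ whose centers are more than $4L$ apart.

By Lemma 1 there is $\alpha>0$ with $\mathbb E\|k_B-\tilde k_B\|\le CUL^de^{-3\alpha L}$. Set
$$L_0=\lceil(\ln U)^2\rceil,\qquad L_{j+1}=\lceil L_j^{3/2}\rceil,\qquad p(L)=e^{-(\ln L)^{3/2}}.$$
From now on $U$ is large and $L\ge L_0$. Since $U\le e^{\sqrt L}$,
$$\mathbb P\big(\|k_B-\tilde k_B\|>e^{-\alpha L}\big)\le e^{-\alpha L}.\tag{C2}$$

Call $B$ *tame* at $E$ if $\|k_B-\tilde k_B\|\le e^{-\alpha L}$ and $\operatorname{dist}(E,\sigma(\tilde k_B))\ge2e^{-\sqrt L}$. By Eq. (C2) and Lemma 3, this fails with probability at most $e^{-\sqrt L/2}$. For a tame cube, the resolvent identity gives
$$\|(k_B-E)^{-1}\|\le e^{\sqrt L},\qquad|F_B-\tilde F_B|\le e^{-\alpha L/2}.\tag{C3}$$

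### 1. Fixed energy

We prove that there are $m_j\in[\alpha/4,\alpha/2]$ such that, for every real $E$ and every $u$,
$$\mathbb P\big(F_{B_{L_j}(u)}(E)>e^{-m_jL_j}\big)\le p(L_j).\tag{C4}$$
By translation invariance we may take $u=0$.

*Initial scale.* Put $M=2De^\alpha$ and $m_0=\alpha/2$. By Lemma 2, $|Un(x)-E|\ge M$ throughout $B=B_{L_0}(0)$, except with probability
$$CL_0^de^{-cL_0^{1/4}}\le p(L_0).$$
On this event, expand the resolvent in powers of $h_B$. Only orders at least $L_0$ reach the boundary, so
$$F_B\le2|\partial B|M^{-1}(D/M)^{L_0}\le e^{-m_0L_0}.$$

*Induction.* Write $L=L_j$, $L'=L_{j+1}$, $m=m_j$ and $B'=B_{L'}(0)$. Call $x$ *bad* if $F_{B_L(x)}>3e^{-mL}$, and *good* otherwise.

If $x$ is bad and its cube is tame, then $\tilde F_{B_L(x)}>2e^{-mL}$. By Eqs. (C3) and (C4), the latter event has probability at most $p(L)+e^{-\sqrt L/2}\le2p(L)$. These latter events are independent at distances above $4L$.

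Consider the following two conditions:

* $B'$ and all cubes of radius $L$ or $5L$ centered in $B'$ are tame.
* Any two bad sites of $B'$ are within $4L$ of each other.

The probability that either fails is at most
$$CL'^de^{-\sqrt L/2}+CL'^{2d}p(L)^2\le p(L'),$$
because $(3/2)^{3/2}<2$.

Assume both conditions, and let $\psi=(k_{B'}-E)^{-1}\delta_v$ with $|v|=L'$. Then $|\psi|\le e^{\sqrt{L'}}$. Suppose $\psi(0)\ne0$. Starting at $0$, make the following moves as long as the current site $x$ has $|x|\le L'-7L$.

* If $x$ is good, Eq. (C1) gives a site at distance $L+1$ where $|\psi|$ is larger by a factor of at least $e^{mL}/3$. Move there.
* If $x$ is bad, first apply Eq. (C1) to $B_{5L}(x)$, for which $F\le CL^de^{\sqrt{5L}}$. The site reached is at distance $5L+1$, so it is good. Make one good move from it. This compound move has length at most $6L+2$ and at least doubles $|\psi|$.

The walk stops because $\psi$ is bounded. The displacement from the start of the first compound move to the end of the last is at most $10L+2$. There are therefore at least $(L'-18L)/(L+1)$ other moves, and
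$$F_{B'}\le|\partial B'|\,e^{\sqrt{L'}}\big(3e^{-mL}\big)^{(L'-18L)/(L+1)}\le e^{-(m-CL^{-1/2})L'}.$$
Set $m_{j+1}=m_j-CL_j^{-1/2}$. For large $U$ the total decrease is below $\alpha/4$, which proves Eq. (C4).

### 2. All energies at once

Put $m=\alpha/4$. Let $B$ have radius $L=L_j$, and write $N=|B|$, $p=p(L)$ and $\eta=8N^3\sqrt p\le1$. Define
$$Z_B=\{E\in[-D,D+U+1]:F_B(E)>e^{-mL}\}.$$
By Eq. (C4) and Fubini's theorem, $Z_B$ has measure at most $\sqrt p$, except with probability $C_U\sqrt p$. Assume that it does.

Let $E\in[-D,D+U]$ be at distance at least $\eta$ from $\sigma(k_B)$, and put $K=[E,E+\eta/N]$. Each entry of $(k_B-E')^{-1}$ has the form $Q(E')/\det(k_B-E')$, where $Q$ is a polynomial of degree below $N$. Markov's inequality for polynomials states that
$$\max_K|Q'|\le2N^2|K|^{-1}\max_K|Q| .$$
Hence $|Q|\ge\frac12|Q(E)|$ on a subinterval of $K$ of length $|K|/(4N^2)=2\sqrt p$. This subinterval contains a point $E'\notin Z_B$. Moreover,
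$$|\det(k_B-E')|\le(1+1/N)^N|\det(k_B-E)| .$$
Applying this to each term of $F_B$ gives $F_B(E)\le6|\partial B|e^{-mL}\le e^{-mL/2}$.

Now take two cubes of radius $L$ with centers more than $4L$ apart. Condition on one approximant $\tilde k$ and apply Lemma 3 to the other. Their spectra are more than $4\eta$ apart, except with probability $CL^{4d}\eta$. By Eq. (C2), the true spectra are then more than $2\eta$ apart, except with a further probability $2e^{-\alpha L}$. Every $E$ is then at distance at least $\eta$ from one of them.

Thus, for $|x-y|>4L_j$, with probability at least $1-C_Up(L_j)^{1/3}$,
$$\min\big\{F_{B_{L_j}(x)}(E),F_{B_{L_j}(y)}(E)\big\}\le e^{-mL_j/2}\quad\text{for all }E\in[-D,D+U].\tag{C5}$$
This interval contains $\sigma(k)$.

### 3. Spectral and dynamical localization

The series $\sum_jL_{j+1}^dp(L_j)^{1/3}$ converges. By the Borel-Cantelli lemma, a.s. for every $u$ and all large $j$, Eq. (C5) holds for all pairs $(u,x)$ with $4L_j<|x-u|\le12L_{j+1}$.

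Let $\psi$ be a polynomially bounded solution of $k\psi=E\psi$, with $E\in\sigma(k)$ and $\psi(u)\ne0$. By Eq. (C1), $F_{B_{L_j}(u)}(E)>e^{-mL_j/2}$ for all large $j$. Hence $F_{B_{L_j}(x)}(E)\le e^{-mL_j/2}$ throughout the annulus above.

For $8L_j<|x-u|\le8L_{j+1}$, iterate Eq. (C1) from $x$ a total of $\lfloor|x-u|/(2L_j+2)\rfloor$ times. All centers used lie in the annulus. We obtain $|\psi(x)|\le e^{-m|x-u|/8}$ for large $|x|$.

By the Schnol-Berezanskii theorem [18], the spectral measures of $k$ are carried by energies that admit a nonzero polynomially bounded solution. Every such energy is therefore an eigenvalue with exponentially decaying eigenfunctions. This proves part (i).

For part (ii), let $\{\psi_i\}$ be an orthonormal eigenbasis. Then
$$\sup_t|e^{-itk}(x,y)|\le\sum_i|\psi_i(x)\psi_i(y)|\le1 .$$
Suppose $4L_j<|x-y|\le4L_{j+1}$ and Eq. (C5) holds. For each $i$, apply Eq. (C1) at whichever of $x,y$ has the smaller $F$. Bound the maximum by a sum over boundary sites, and use Cauchy-Schwarz in $i$. This bounds the sum over $i$ by $CL_j^de^{-mL_j/2}$. Therefore
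$$\mathbb E\sup_t|e^{-itk}(x,y)|\le CL_j^de^{-mL_j/2}+C_Up(L_j)^{1/3}.$$
Since $L_j\ge c|x-y|^{2/3}$, the right side decays faster than every power of $|x-y|$. ∎
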